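\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\ft}{\mathfrak{t}}
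\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{e}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\is}{\mathrm{is}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ol}{\overline}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qforal}{\quad\text{for all }}
\newcommand{\scp}{\A\times_\alpha\bZ_+}

\begin{document}

\title[Commutant lifting and semicrossed products]
{Commutant lifting and the C*-envelope of a semicrossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson and Katsoulis proved that $\cenv(\scp)=\cenv(\A)\times_\alpha\bZ$
for every automorphism of a unital operator algebra with the Ando property.
We show that this formula holds for one automorphism, or for all of them,
exactly when $\A$ has isometric commutant lifting. This property is strictly
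weaker than the Ando property, can be tested on the $2\times2$ triangular
matrices, and yields isometric dilations of the covariance relation for every
completely contractive endomorphism. For an arbitrary unital operator algebra
and an arbitrary endomorphism, we show that the semicrossed product imbeds in a
C*-semicrossed product if and only if the two norms agree on matrix polynomials
of degree one. This can fail for a tensor algebra and an endomorphism which
extends faithfully to the C*-envelope. For the adjoint of a tensor algebra, we
compute the C*-envelope of the semicrossed product by any endomorphism.
\end{abstract}

\subjclass[2020]{47L55, 47L65, 47A20, 46L05}
\keywords{semicrossed product, commutant lifting, Ando's theorem,
extremal extension, C*-envelope}
\maketitle

\section{Introduction}\label{S:intro}

Let $\alpha$ be an endomorphism of a unital operator algebra $\A$.
The semicrossed product $\scp$ is the universal operator algebra for a
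representation $\rho$ of $\A$ and a contraction $T$ which satisfy
\[ \rho(a)T=T\rho(\alpha(a)) \qforal a\in\A. \]
Suppose that $\alpha$ extends to the C*-envelope of $\A$. Davidson and Katsoulis
\cite[Section~12]{DK} asked when $\scp$ is canonically a subalgebra of
$\cenv(\A)\times_\alpha\bZ_+$. This amounts to asking for the identity
\begin{equation}\label{E:formula}
 \cenv(\scp)=\cenv\big(\cenv(\A)\times_\alpha\bZ_+\big),
\end{equation}
whose right side is well understood. They found sufficient conditions in terms
of commutant lifting. Our purpose is to give conditions which are necessary as
well as sufficient, and to remove the assumptions on $\alpha$ where possible.

\subsection*{Automorphisms}
For an automorphism, the right side of \eqref{E:formula} is the crossed product
$\cenv(\A)\times_\alpha\bZ$. The formula was proved for the non-commutative disk
algebras in \cite{DKnc}, and for tensor algebras in \cite{KK,DK}. The general
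result is \cite[Theorem~12.3]{DK}, which assumes the \emph{Ando property}: a
representation $\rho$ and a commuting contraction can always be coextended to a
fully extremal coextension of $\rho$ and a commuting isometry. We refer to
\cite{DFK,DFKsurvey} for later work, which is largely directed at other
semigroups.

If no extremality is demanded of the coextension, one obtains
\emph{isometric commutant lifting} (ICLT). Theorem~\ref{T:ICLT} shows that
\begin{align*}
 \A\text{ has ICLT}
 &\iff \eqref{E:formula}\text{ holds for every automorphism}\\
 &\iff \eqref{E:formula}\text{ holds for some automorphism}\\
 &\iff \A\otimes_{\min}\T_2=\A\otimes_{\max}\T_2 ,
\end{align*}
where $\T_2$ is the algebra of $2\times2$ triangular matrices.
Example~\ref{Eg:notAndo} has ICLT and fails the Ando property, so the class of
algebras really is larger. The other conclusion of \cite[Theorem~12.3]{DK} is
that the contractive and isometric semicrossed products agree. We obtain this
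from ICLT for \emph{every} unital completely contractive endomorphism, by a
direct construction. The endomorphism need not be injective or surjective, and
it need not extend to the C*-envelope.

\subsection*{Endomorphisms}
For endomorphisms, \eqref{E:formula} was obtained in
\cite[Theorem~12.5 and Corollary~12.6]{DK} from strong maximal commutant lifting
together with the Fuglede property. The model case is the disk algebra with a
finite Blaschke product \cite{DKdisk}; see \cite{GS} for a recent operator
theoretic treatment.

Theorem~\ref{T:orbit} answers the question with no hypothesis on $\A$.
The formula holds if and only if
\[
 \left\|\begin{bmatrix}\rho(a)&0\\T\rho(b)&\sigma(c)\end{bmatrix}\right\|
 \le\max\left\{\|c\|,\
 \left\|\begin{bmatrix}a&0\\b&\alpha(c)\end{bmatrix}\right\|\right\}
\]
for all matrices $a,b,c$ over $\A$, all representations $\rho$ and $\sigma$, and
all contractions $T$ which intertwine $\rho\circ\alpha$ with $\sigma$. The
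theorem also covers endomorphisms which do not extend to $\cenv(\A)$, once this
algebra is replaced by the smallest C*-cover to which they do extend.

It is natural to hope that ICLT implies \eqref{E:formula} whenever $\alpha$
extends. This is false. Example~\ref{Eg:fail} is a hyperrigid tensor algebra
with the Ando and Fuglede properties for which the formula fails, even for the
isometric semicrossed product. For hyperrigid algebras with ICLT,
Theorem~\ref{T:haagerup} identifies the exact obstruction in terms of a module
Haagerup tensor product. The obstruction is one-sided. If $\A$ has ICLT and
$\A^*$ is semi-Dirichlet, then \eqref{E:formula} holds whenever $\alpha$
extends, and Theorem~\ref{T:cosD} computes the C*-envelope for all other
endomorphisms too.

\subsection*{One-step dilations}
All of these results come from reducing a dilation problem to a question about a
single intertwining map. Lifting one step at a time is a classical technique
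for the disk algebra; see Parrott \cite{Par2}. The passage from a commuting
contraction to finite chains of intertwiners is modelled on the use of
triangular matrix algebras by Paulsen and Power \cite{PP}. Our use of isometric
and coisometric module maps follows the viewpoint of Muhly and Solel
\cite{MShilbert}. The new point is that the one-step conditions, when suitably
formulated, are both necessary and able to be iterated.

\section{A Review of Dilations and Semicrossed Products}\label{S:review}

Throughout, $\A$ is a unital operator algebra and $\fC=\cenv(\A)$.
Representations and endomorphisms are unital completely contractive
homomorphisms, and automorphisms are completely isometric. A representation
$\rho$ acts on a Hilbert space $H_\rho$, which may be zero. We write
$\rho\alpha$ for $\rho\circ\alpha$, and we suppress matrix ampliations.
An equality between algebras always refers to the canonical map on generators.

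\subsection*{Extremal representations}
An \emph{intertwiner} $X:\rho\to\sigma$ is a \emph{contraction}
$X\in\B(H_\rho,H_\sigma)$ such that $X\rho(a)=\sigma(a)X$ for $a\in\A$.
Arrows between representations always denote intertwiners. An isometry
$\rho\to\sigma$ exhibits $\sigma$ as an \emph{extension} of $\rho$, and a
coisometry $\sigma\to\rho$ exhibits it as a \emph{coextension}. More generally,
$\sigma$ is a \emph{dilation} of $\rho$ if $\rho=W^*\sigma(\cdot)W$ for an
isometry $W$. In this case Sarason's lemma \cite{Sar} gives
$WH_\rho=M\ominus N$ for some invariant subspaces $N\subset M$.

A representation is an \emph{extremal extension}, an \emph{extremal coextension}
or \emph{maximal} if its space reduces each of its extensions, coextensions or
dilations, respectively. Every representation has an extension which is an
extremal extension, and a dilation which is maximal. Maximal representations
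extend to $*$-representations of $\fC$. See \cite{DM} and
\cite[Sections~2 and~3]{DK}. We call $\A$ \emph{hyperrigid} if, conversely, every
$*$-representation of $\fC$ restricts to a maximal representation. This is not
automatic (see \cite{Bil}), and we assume it only where stated.

\begin{lem}\label{L:extremal}
Let $\tau=W^*\sigma(\cdot)W$, where $\sigma$ and $\tau$ are representations and
$W$ is an isometry. If $\tau$ is an extremal extension, then $W^*$ is an
intertwiner. If $\tau$ is an extremal coextension, then $W$ is an intertwiner.

In particular, suppose that $\tau$ is an extremal extension, $Q:\kappa\to\tau$
is a coisometry and $J:\kappa\to\sigma$ is an isometry. Then $QJ^*$ is a
coisometric intertwiner $\sigma\to\tau$.
\end{lem}

\begin{proof}
Write $WH_\tau=M\ominus N$. The compression of $\sigma$ to the coinvariant
subspace $N^\perp$ is an extension of $\tau$. If $\tau$ is an extremal
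extension, then $WH_\tau$ reduces this compression, and so it is coinvariant for
$\sigma$. The second assertion is proved in the same way using $\sigma|_M$.
For the last one, take $W=JQ^*$.
\end{proof}

\subsection*{Three norms}
Fix an endomorphism $\alpha$. A \emph{covariant pair} $(\rho,T)$ is a
representation with an intertwiner $T:\rho\alpha\to\rho$. It is
\emph{isometric} if $T$ is an isometry. The \emph{orbit representation} of a
representation $\sigma$ is the isometric pair consisting of
$\bigoplus_{j\ge0}\sigma\alpha^j$ and the unilateral shift on
$H_\sigma\otimes\ell^2$.

A \emph{polynomial} is a finite sum $p=\sum_i\ft^ia_i$ with $a_i\in M_m(\A)$ for
some $m$. Put $p(\rho,T)=\sum_iT^i\rho(a_i)$. Taking the supremum of
$\|p(\rho,T)\|$ over orbit representations, over isometric pairs and over all
covariant pairs defines
\[ \|p\|_\orb\le\|p\|_\is\le\|p\|. \]
The last two systems of matrix norms give the operator algebras
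$\A\times_\alpha^\is\bZ_+$ and $\scp$. In \cite{DK}, the representation in an
isometric pair is required to be completely isometric. This gives the same norm,
since one may add on an orbit representation.

The orbit representation of $\sigma$ takes $p$ to the lower triangular matrix
$[\sigma\alpha^j(a_{i-j})]_{i\ge j}$. Looking at finite corners shows that any
one completely isometric $\sigma$ attains $\|p\|_\orb$. For a C*-algebra, the
three norms coincide \cite{Pet,MStensor}; see also Remark~\ref{R:easy}.
Consequently, if $\alpha$ extends to a $*$-endomorphism of a C*-cover $\fD$ of
$\A$, then
\begin{equation}\label{E:orb}
 \|p\|_\orb=\|p\|_{\fD\times_\alpha\bZ_+}.
\end{equation}

A \emph{chain} $\bc=(\rho_k,T_k)$ of length $n$ consists of representations
$\rho_0,\dots,\rho_n$ and intertwiners $T_k:\rho_k\alpha\to\rho_{k+1}$ for
$0\le k<n$. It is \emph{isometric} if each $T_k$ is an isometry. It determines
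the covariant pair
\[
 \rho=\rho_0\oplus\dots\oplus\rho_n,\qquad
 T(h_0,\dots,h_n)=(0,T_0h_0,\dots,T_{n-1}h_{n-1}),
\]
and we write $p(\bc)$ for $p(\rho,T)$. A \emph{morphism} $\bc\to\bc'$ is a family
of intertwiners $X_k:\rho_k\to\rho_k'$ such that $X_{k+1}T_k=T_k'X_k$.

\begin{lem}\label{L:chains}
Let $p$ be a polynomial.
\begin{enumerate}
\item The supremum of $\|p(\bc)\|$ over all chains is $\|p\|$, and the supremum
over isometric chains is $\|p\|_\is$.
\item If there is a morphism $\bc\to\bc'$ consisting of isometries, or a morphism
$\bc'\to\bc$ consisting of coisometries, then $\|p(\bc)\|\le\|p(\bc')\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $\|p(\bc)\|\le\|p\|$. An isometric chain can be continued indefinitely
by $\rho_n\alpha,\rho_n\alpha^2,\dots$ and identity maps. This yields an
isometric pair whose value at $p$ has $p(\bc)$ as a corner. So
$\|p(\bc)\|\le\|p\|_\is$ in this case.

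Conversely, given $(\rho,T)$, let $\bc_n$ be the chain of length $n$ with
$\rho_k=\rho$ and $T_k=T$. The isometries $W_nh=(n+1)^{-1/2}(h,\dots,h)$ satisfy
\[
 W_n^*p(\bc_n)W_n=\sum_{i\le n}\Big(1-\frac i{n+1}\Big)T^i\rho(a_i)
 \longrightarrow p(\rho,T).
\]
This proves (1). In both cases of (2), $p(\bc)$ is a compression of $p(\bc')$.
\end{proof}

\subsection*{C*-envelopes}
Let $\varphi$ be a unital completely positive map of a C*-algebra $\fD$ into
itself. The inner product
$\langle x\otimes y,x'\otimes y'\rangle=y^*\varphi(x^*x')y'$ defines a
C*-correspondence over $\fD$. Its unital Toeplitz representations are the maps
$x\otimes y\mapsto\pi(x)V\pi(y)$, where $\pi$ is a $*$-representation and $V$ is
an isometry such that
\begin{equation}\label{E:transfer}
 V^*\pi(x)V=\pi(\varphi(x))\qforal x\in\fD ;
\end{equation}
see \cite[Section~3]{Kw}. Let $\cO(\fD,\varphi)$ be its Cuntz--Pimsner algebra in
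the sense of Katsura. This is generated by $\fD$ and an isometry $\fv$ with
$\fv^*x\fv=\varphi(x)$. The gauge action fixes $\fD$ and rotates $\fv$.

We need two theorems about this algebra. Katsoulis and Kribs \cite{KKr} showed
that it is the C*-envelope of the tensor algebra of the correspondence. In
particular, every pair satisfying \eqref{E:transfer} defines a completely
contractive representation of the nonself-adjoint algebra generated by $\fD$ and
$\fv$. The gauge invariant uniqueness theorem \cite{Kat} says that every
non-zero gauge invariant ideal has non-zero intersection with $\fD$.

When $\varphi$ is a $*$-endomorphism, \eqref{E:transfer} is the covariance
relation, and $\cO(\fD,\varphi)=\cenv(\fD\times_\varphi\bZ_+)$. If $\varphi$ is
injective, this is the crossed product by $\bZ$ of the direct limit system
\cite[Theorem~2.5]{KK}. For an automorphism it is $\fD\times_\varphi\bZ$, where
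the unitary $\fu$ satisfies $x\fu=\fu\varphi(x)$.

The next lemma adapts the gauge invariance argument of \cite{KK,DKdisk}.
For any C*-cover of $\A$, we write $q$ for the canonical map onto $\fC$.

\begin{lem}\label{L:envelope}
Let $\fD$ be a C*-cover of $\A$, and let $\varphi:\fD\to\fD$ be a completely
positive map such that $\varphi(a^*b)=\alpha(a)^*\alpha(b)$ for $a,b\in\A$.
Then $a\fv=\fv\alpha(a)$ for $a\in\A$. If $\ker q$ contains no non-zero
$\varphi$-invariant ideal of $\fD$, then $\cO(\fD,\varphi)$ is the C*-envelope of
the closed algebra generated by $\A$ and $\fv$.
\end{lem}

\begin{proof}
Expanding $(a\fv-\fv\alpha(a))^*(a\fv-\fv\alpha(a))$ gives $0$.
Let $\fJ$ be the Shilov ideal of the algebra generated by $\A$ and $\fv$. The
gauge action preserves this algebra, and hence it preserves $\fJ$. The ideal
$\fJ\cap\fD$ of $\fD$ is invariant under $\varphi=\fv^*(\cdot)\fv$. It is a
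boundary ideal for $\A$, so it lies in $\ker q$. Thus $\fJ\cap\fD=0$, and
therefore $\fJ=0$.
\end{proof}

For example, let $\fC_\alpha$ be the C*-subalgebra of $\ell^\infty(\bZ_+,\fC)$
generated by the sequences $(a,\alpha(a),\alpha^2(a),\dots)$ for $a\in\A$. This
is a C*-cover of $\A$, and the backward shift is a $*$-endomorphism of it which
extends $\alpha$. We denote the shift by $\alpha$ as well. Here $q$ is evaluation
at the first coordinate, so an invariant ideal inside $\ker q$ vanishes in every
coordinate. Hence Lemma~\ref{L:envelope} applies. If $\alpha$ extends to $\fC$,
then $\fC_\alpha=\fC$.

\section{One-Step Dilations}\label{S:onestep}

In this section, $\A$ and $\alpha$ are arbitrary.

\begin{defn}
An intertwiner $X:\rho\to\sigma$ \emph{factors} if $X=QJ$ for some
representation $\kappa$, isometry $J:\rho\to\kappa$ and coisometry
$Q:\kappa\to\sigma$.

Given $\rho$ and $\tau$, an intertwiner $T:\rho\alpha\to\tau$ is
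\emph{completable} if there are representations $\rho'$ and $\mu$, an isometry
$J:\rho\to\rho'$ and a coisometry
\[ \begin{bmatrix}S&D\end{bmatrix}:\rho'\alpha\oplus\mu\to\tau
   \quad\text{with}\quad SJ=T. \]
\end{defn}

For $T:\rho\alpha\to\sigma$ and $a,b,c\in M_m(\A)$, put
\[
 \Theta_T(a,b,c)=\begin{bmatrix}\rho(a)&0\\T\rho(b)&\sigma(c)\end{bmatrix}
 \qand
 p_{a,b,c}=\begin{bmatrix}a&0\\ \ft b&c\end{bmatrix}.
\]
If $\bc$ is the chain of length one given by $T$, then $\Theta_T(a,b,c)$ is a
compression of $p_{a,b,c}(\bc)$. So Lemma~\ref{L:chains} gives
\begin{equation}\label{E:theta}
 \|\Theta_T(a,b,c)\|\le\|p_{a,b,c}\| ,
\end{equation}
and the right side may be replaced by $\|p_{a,b,c}\|_\is$ when $T$ is an isometry.

We will prove two theorems.

\begin{thm}\label{T:isometric}
For an endomorphism $\alpha$ of a unital operator algebra $\A$, the following
are equivalent:
\begin{enumerate}
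\item $\scp=\A\times_\alpha^\is\bZ_+$.
\item $\|p\|=\|p\|_\is$ for all polynomials of degree at most one.
\item Every intertwiner $T:\rho\alpha\to\sigma$ factors.
\item Every covariant pair has a coextension to an isometric covariant pair.
\end{enumerate}
\end{thm}

\begin{thm}\label{T:orbit}
For an endomorphism $\alpha$ of a unital operator algebra $\A$, the following
are equivalent:
\begin{enumerate}
\item $\scp$ is completely isometrically a subalgebra of
$\fC_\alpha\times_\alpha\bZ_+$; that is, $\|p\|=\|p\|_\orb$ for all polynomials.
\item $\cenv(\scp)=\cenv(\fC_\alpha\times_\alpha\bZ_+)$.
\item $\|p\|=\|p\|_\orb$ for all polynomials of degree at most one.
\item For every intertwiner $T:\rho\alpha\to\sigma$, every $m$ and all
$a,b,c\in M_m(\A)$,
\[
 \|\Theta_T(a,b,c)\|\le\max\left\{\|c\|,\
 \left\|\begin{bmatrix}a&0\\b&\alpha(c)\end{bmatrix}\right\|\right\}.
\]
\item Every intertwiner $T:\rho\alpha\to\tau$, where $\tau$ is an extremal
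extension, is completable.
\end{enumerate}
The corresponding statements for $\A\times_\alpha^\is\bZ_+$ and $\|p\|_\is$,
with $T$ restricted to isometries in $(4)$ and $(5)$, are also equivalent to one
another.
\end{thm}

The following lemma turns a norm inequality into a dilation.

\begin{lem}\label{L:onestep}
Let $(\lambda,U)$ be an isometric covariant pair, and let
$\fB=\ca(\lambda(\A),U)$. Suppose that $T:\rho\alpha\to\sigma$ satisfies
\[ \|\Theta_T(a,b,c)\|\le\|\Theta_U(a,b,c)\| \]
for all matrices $a,b,c$ over $\A$. Then there is a $*$-representation $\Pi$ of
$\fB$ on a space $L$ for which the isometric pair $\pi=\Pi\lambda$, $V=\Pi(U)$
has the following property. There are $\pi(\A)$-invariant subspaces
$N_0\subset M_0$ and $N_1\subset M_1$ with
\[ VM_0\subset M_1 \qand VN_0\subset N_1, \]
and identifications $H_\rho=M_0\ominus N_0$ and $H_\sigma=M_1\ominus N_1$, under
which $\rho$ and $\sigma$ are compressions of $\pi$, and
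$T=P_{H_\sigma}V|_{H_\rho}$.
\end{lem}

\begin{proof}
Both $\Theta_T$ and $\Theta_U$ are multiplicative for the product
\[ (a,b,c)(a',b',c')=(aa',\ ba'+\alpha(c)b',\ cc') \]
on $\A^3$. So $\Delta=\Theta_U(\A^3)$ is a unital subalgebra of $M_2(\fB)$, and
$\Theta_U(a,b,c)\mapsto\Theta_T(a,b,c)$ is a well defined completely contractive
representation of $\Delta$. By Arveson's dilation theorem \cite{Arv}, it is a
compression of a $*$-representation of $M_2(\fB)$. The latter is the ampliation
to $L\oplus L$ of a $*$-representation $\Pi$ of $\fB$.

By Sarason's lemma, $H_\rho\oplus H_\sigma=M\ominus N$ for $\Delta$-invariant
subspaces $N\subset M$. Since $\Delta$ contains the two diagonal matrix units,
we have $M=M_0\oplus M_1$ and $N=N_0\oplus N_1$, and these matrix units compress
to the projections onto $H_\rho$ and $H_\sigma$. The remaining assertions follow
by considering the elements $(a,0,0)$, $(0,0,c)$ and $(0,1,0)$.
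\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:isometric}]
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are clear.

Assume (2), and let $T:\rho\alpha\to\sigma$. By taking a direct sum, choose an
isometric pair $(\lambda,U)$ which attains $\|p\|_\is$ for all $p$. By
\eqref{E:theta}, Lemma~\ref{L:onestep} applies. The subspace $VN_0$ is closed,
and it is invariant for $\pi(\A)$ by covariance. Hence the compression $\kappa$
of $\pi$ to
\[ K=M_1\ominus VN_0 \]
is a representation. The isometry $J=V|_{H_\rho}$ maps into $K$. For
$h\in H_\rho$, the vector $\pi(\alpha(a))h-\rho(\alpha(a))h$ belongs to $N_0$,
and so
\[ \kappa(a)Jh=P_KV\pi(\alpha(a))h=J\rho(\alpha(a))h. \]
Since $VN_0\subset N_1$, the space $K$ contains $H_\sigma$, and
$K\ominus H_\sigma=N_1\ominus VN_0$ is invariant for $\kappa$. Thus
$Q=P_{H_\sigma}|_K$ is a coisometry $\kappa\to\sigma$, and $QJ=T$. This proves (3).

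Assume (3), and let $(\rho_0,T_0)$ be a covariant pair on $H_0$. Given a
covariant pair $(\rho_n,T_n)$ on $H_n$, factor $T_n=Q_nJ_n$ through a
representation $\rho_{n+1}$ on $H_{n+1}$. Now reverse the factors:
\[
 T_{n+1}=J_nQ_n:\ \rho_{n+1}\alpha\longrightarrow\rho_n\alpha
 \longrightarrow\rho_{n+1}.
\]
Then $(\rho_{n+1},T_{n+1})$ is covariant, and $Q_nT_{n+1}=T_nQ_n$. So it is a
coextension of $(\rho_n,T_n)$ when $H_n$ is identified with $Q_n^*H_n$.

Let $K$ be the completion of $\bigcup_nH_n$, and let $P_n$ be the projection
onto $H_n$. The formulas $\sigma(a)^*|_{H_n}=\rho_n(a)^*$ and $V^*|_{H_n}=T_n^*$
define a covariant pair $(\sigma,V)$ on $K$ which coextends each
$(\rho_n,T_n)$. Moreover
\[ P_{n+1}V=T_{n+1}P_{n+1}=J_nP_n. \]
Hence $\|P_{n+1}Vk\|=\|P_nk\|$ for $k\in K$. Letting $n\to\infty$ shows that $V$
is an isometry. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:orbit}]
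Statements (1) and (2) are equivalent by \eqref{E:orb} and
Lemma~\ref{L:envelope}, and (1) implies (3).

Let $(\lambda,U)$ be the orbit representation of a completely isometric
representation $\theta$. Then $p_{a,b,c}(\lambda,U)=\Theta_U(a,b,c)$ acts on two
copies of $H_\theta^{(m)}\otimes\ell^2$. Pair the $j$th summand of the first copy
with the $(j+1)$st summand of the second. This gives
\[
 \Theta_U(a,b,c)\simeq\theta(c)\oplus\bigoplus_{j\ge0}
 \theta\alpha^j\left(\begin{bmatrix}a&0\\b&\alpha(c)\end{bmatrix}\right).
\]
So the right side of (4) equals $\|\Theta_U(a,b,c)\|=\|p_{a,b,c}\|_\orb$.
By \eqref{E:theta}, (3) implies (4).

Assume (4), and let $T:\rho\alpha\to\tau$ with $\tau$ an extremal extension.
Apply Lemma~\ref{L:onestep} to the same pair $(\lambda,U)$. As $UU^*$ commutes
with $\lambda(\A)$, the subspace $\ker V^*$ reduces $\pi$. Let $\mu$ be the
restriction of $\pi$ to it. Let $\rho'$ be the compression of $\pi$ to
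$N_0^\perp$, and let $J:\rho\to\rho'$ be the inclusion. By
Lemma~\ref{L:extremal}, the projection $Q$ of $L$ onto $H_\tau$ is an intertwiner
$\pi\to\tau$. The intertwiner $QV:\pi\alpha\to\tau$ vanishes on $N_0$, because
$VN_0\subset N_1$. Therefore
\[ S=QV|_{N_0^\perp}:\rho'\alpha\to\tau \qand D=Q|_{\ker V^*}:\mu\to\tau \]
are intertwiners. We have $SJ=T$ and
\[ SS^*+DD^*=QVV^*Q^*+Q(I-VV^*)Q^*=I. \]
This proves (5).

Now assume (5). We may always take $\rho'$ to be an extremal extension. Indeed,
choose an isometry $J':\rho'\to\rho''$ with $\rho''$ an extremal extension. Then
$J'\oplus I$ is an isometry $\rho'\alpha\oplus\mu\to\rho''\alpha\oplus\mu$. By
Lemma~\ref{L:extremal}, we can replace $\rho'$, $J$ and $S$ by $\rho''$, $J'J$
and $SJ'^*$.

Let $\bc=(\rho_k,T_k)$ be a chain of length $n$. We first extend it, working
from right to left. Choose an isometry $J_n:\rho_n\to\tau_n$ with $\tau_n$ an
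extremal extension. Given $J_{k+1}:\rho_{k+1}\to\tau_{k+1}$, apply (5) to
$J_{k+1}T_k$. We obtain an extremal extension $\tau_k$, an isometry
$J_k:\rho_k\to\tau_k$ and a coisometry
\[
 \begin{bmatrix}S_k&D_k\end{bmatrix}:\tau_k\alpha\oplus\mu_{k+1}\to\tau_{k+1}
 \quad\text{with}\quad S_kJ_k=J_{k+1}T_k .
\]
So $(J_k)$ is a morphism from $\bc$ to the chain $\bc'=(\tau_k,S_k)$.

Next we coextend $\bc'$, working from left to right. Put
$\sigma_0=\mu_0=\tau_0$ and $Q_0=I$. Recursively define
\[
 \sigma_{k+1}=\sigma_k\alpha\oplus\mu_{k+1},\qquad
 V_k=\begin{bmatrix}I\\0\end{bmatrix},\qquad
 Q_{k+1}=\begin{bmatrix}S_kQ_k&D_k\end{bmatrix}.
\]
By induction, each $Q_k$ is a coisometry $\sigma_k\to\tau_k$. Also
$Q_{k+1}V_k=S_kQ_k$. So $(Q_k)$ is a morphism from $\bc''=(\sigma_k,V_k)$ to
$\bc'$. Since
\[ \sigma_k=\mu_0\alpha^k\oplus\mu_1\alpha^{k-1}\oplus\dots\oplus\mu_k , \]
the operator $p(\bc'')$ is a direct sum of finite corners of the images of $p$
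in the orbit representations of $\mu_0,\dots,\mu_n$. By Lemma~\ref{L:chains},
\[ \|p(\bc)\|\le\|p(\bc')\|\le\|p(\bc'')\|\le\|p\|_\orb . \]
Taking the supremum over $\bc$ proves (1).

The proof for the isometric semicrossed product is identical. One uses the
isometric form of \eqref{E:theta}, and notes that the maps $J_{k+1}T_k$ are
isometries when $\bc$ is an isometric chain.
\end{proof}

\begin{rem}\label{R:easy}
If $TT^*$ commutes with $\tau(\A)$, then $T$ is completable with $\rho'=\rho$,
$\mu=\tau$ and $D=(I-TT^*)^{1/2}$. This always happens for a C*-algebra, so the
last part of the proof recovers the equality of the three norms in that case.

It also happens for the bidisk algebra $\mathrm{A}(\bD^2)$ and
$\alpha(f)=f(1,1)1$. Here the range of $T$ is fixed by the contractions
$\tau(z_i)$, and hence by their adjoints. The bidisk algebra does not have
ICLT, by Parrott's example \cite{Par1}. Thus for endomorphisms, an exact
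criterion must involve $\alpha$ as well as $\A$.
\end{rem}

\section{Automorphisms}\label{S:auto}

Recall from \cite[Section~7]{DK} that $\A$ has ICLT if, whenever a contraction
$X$ commutes with a representation $\rho$, there are a coextension of $\rho$ and
an isometric coextension of $X$ on a common space which commute. Let $\T_n$
denote the lower triangular $n\times n$ matrices. As in \cite{PP}, the maximal
tensor norm is the supremum over commuting pairs of representations.

\begin{thm}\label{T:ICLT}
For a unital operator algebra $\A$, the following are equivalent:
\begin{enumerate}
\item $\A$ has ICLT.
\item Every intertwiner between representations of $\A$ factors.
\item $\A\otimes_{\min}\T_2=\A\otimes_{\max}\T_2$ completely isometrically.
\item $\scp=\A\times_\alpha^\is\bZ_+$ for every endomorphism $\alpha$.
\item $\cenv(\scp)=\cenv(\A)\times_\alpha\bZ$ for every automorphism $\alpha$.
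\item $\cenv(\scp)=\cenv(\A)\times_\alpha\bZ$ for some automorphism $\alpha$.
\end{enumerate}
When they hold, every covariant pair for every endomorphism of $\A$ coextends to
an isometric covariant pair.
\end{thm}

\begin{proof}
Theorem~\ref{T:isometric} for $\alpha=\id$ shows that (1) and (2) are
equivalent, and that (4) implies them. The same theorem for general $\alpha$
shows that (2) implies (4) and the final assertion.

Assume (2), and let $\alpha$ be an automorphism. It extends to $\fC$, so
$\fC_\alpha=\fC$. Factor a given $T:\rho\alpha\to\tau$ as $QJ$ through $\kappa$,
and put $\rho'=\kappa\alpha^{-1}$. Then $J:\rho\to\rho'$ and
$Q:\rho'\alpha\to\tau$. So $T$ is completable with $\mu$ acting on the zero
space, and Theorem~\ref{T:orbit} gives (5). Trivially (5) implies (6).

If (6) holds for $\alpha$, then $\|p\|=\|p\|_\orb$, and hence
$\|p\|=\|p\|_\is$, for all $p$. By Theorem~\ref{T:isometric}, every intertwiner
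$\rho\alpha\to\sigma$ factors. Every representation has the form $\rho\alpha$,
so (2) holds.

Finally, a representation of $\T_2$ is an orthogonal decomposition
$H_0\oplus H_1$ together with a contraction $T$ from $H_0$ to $H_1$. So a
commuting pair of representations of $\A$ and $\T_2$ is the same thing as an
intertwiner $T:\rho\to\sigma$, and the product representation is $\Theta_T$.
Thus (3) is statement (4) of Theorem~\ref{T:orbit} for $\alpha=\id$. It follows
that (5)$\Rightarrow$(3)$\Rightarrow$(6).
\end{proof}

Taking adjoints in (2) shows again that $\A$ has ICLT if and only if $\A^*$ does
\cite[Corollary~7.4]{DK}. Condition (2) is often easy to check.

\begin{eg}\label{Eg:tensor}
The tensor algebra $\T^+(E)$ of a C*-correspondence over a unital C*-algebra
$\fA$, with unital left action, has ICLT. This is known
\cite[Theorem~7.12]{DK}, but there is now a short proof.

By \cite{MStensor}, a representation on $H$ consists of a $*$-representation of
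$\fA$ and a contractive $\fA$-module map $R:E\otimes H\to H$. An intertwiner from
$(H,R)$ to $(H',R')$ is a contractive $\fA$-module map $X$ with
$XR=R'(I\otimes X)$. Put
\[
 K=H'\oplus H,\qquad J=\begin{bmatrix}X\\(I-X^*X)^{1/2}\end{bmatrix},\qquad
 Q=\begin{bmatrix}I&0\end{bmatrix}.
\]
To factor $X$, we need a contractive module map $\tilde R:E\otimes K\to K$ with
\[ \tilde R(I\otimes J)=JR \qand Q\tilde R=R'(I\otimes Q). \]
These equations prescribe one column and one row of a $2\times2$ operator
matrix. Both are contractions, and they agree on the common entry because
$QJR=R'(I\otimes QJ)$. Parrott's theorem \cite{Par2} fills in the last entry so
as to give a contraction. Explicitly, if the common entry is $A$ and the other
two are $(I-AA^*)^{1/2}\Gamma_1$ and $\Gamma_2(I-A^*A)^{1/2}$, with $\Gamma_i$
the canonical contractions, then one takes $-\Gamma_2A^*\Gamma_1$. This is again
an $\fA$-module map.
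\end{eg}

The next example separates ICLT from the Ando property. It was suggested by the
correspondences that Bilich and Dor-On \cite{BD,Bil} used against Arveson's
hyperrigidity conjecture.

\begin{eg}\label{Eg:notAndo}
Let $\A$ be the algebra of operators on $\bC\oplus L^2(\bT)$ of the form
\[
 a=\begin{bmatrix}\lambda&\xi^*\\0&M_f\end{bmatrix},
 \qquad\lambda\in\bC,\quad\xi\in L^2(\bT),\quad f\in\mathrm{C}(\bT),
\]
where $\xi^*h=\langle h,\xi\rangle$. Then $\A^*$ is the tensor algebra of
$L^2(\bT)$, regarded as a correspondence over $\bC\oplus\mathrm{C}(\bT)$ with
inner product in the first summand and left action through the second. So $\A$
has ICLT.

Let $\rho(a)=M_f$ on $H=L^2(\bT)$. This representation commutes with $M_z$.
Suppose that $\sigma$ is a coextension of $\rho$ which commutes with a
contractive coextension $Y$ of $M_z$. We claim that $\sigma$ is not an extremal
coextension. Put
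\[
 w=\begin{bmatrix}0&0\\0&M_z\end{bmatrix}\qand
 r_n=\begin{bmatrix}0&(\bar z^n)^*\\0&0\end{bmatrix}\quad\text{for }n\in\bZ .
\]
Then $r_nw=r_{n+1}$, and every finite column of distinct $r_n$'s is a
contraction. Fix $h\in H$. Since $M_z$ is an isometry, $Yh=zh=\sigma(w)h$. So
the vectors $k_n=\sigma(r_n)h$ satisfy
\[ Yk_n=k_{n+1}\qand\sum_{n\in\bZ}\|k_n\|^2\le\|h\|^2 . \]
Thus $\|k_n\|$ is non-increasing in $n$ and tends to $0$ as $n\to-\infty$. Hence
every $k_n=0$. The coinvariant subspace $H$ also reduces the image of the
C*-algebra $\A\cap\A^*$. It follows that $H$ reduces $\sigma$, say
$\sigma=\rho\oplus\sigma'$. But then $\id\oplus\sigma'$ is a coextension of
$\sigma$ which does not split. This proves the claim.

Therefore $\A$ fails the Ando property, and even the weak commutant lifting
property of \cite{DK}. Nevertheless it satisfies all of the conditions of
Theorem~\ref{T:ICLT}. The algebra $\A\oplus\A^*$ has ICLT, while neither it nor
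its adjoint has the Ando property.
\end{eg}

When ICLT fails, the C*-envelope for a general automorphism can still be
expressed through the one for the identity.

\begin{prop}\label{P:twist}
Let $\alpha$ be an automorphism of any unital operator algebra $\A$. Let
$\fE=\cenv(\A\times_\id\bZ_+)$, with generating contraction $z$, and extend
$\alpha$ to the automorphism of $\fE$ which fixes $z$. Then the assignments
$a\mapsto a$ and $\ft\mapsto\fu z$ define a $*$-isomorphism
\[ \cenv(\scp)\simeq\ca(\A,\fu z)\subset\fE\times_\alpha\bZ . \]
\end{prop}

\begin{proof}
For an automorphism $\gamma$ of a unital operator algebra $\B$, let
$\B\times_\gamma\bZ$ be the universal operator algebra generated by $\B$, a
unitary $\fu$ and $\fu^*$, subject to $b\fu=\fu\gamma(b)$. Katsoulis and Ramsey
\cite[Chapter~3]{KR} show that
$\cenv(\B\times_\gamma\bZ)=\cenv(\B)\times_\gamma\bZ$.

Apply this to $\scp$ and to $\A\times_\id\bZ_+$, where in each case $\gamma$ acts
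by $\alpha$ on the coefficients. A representation of the first crossed product is
a triple $(\rho,U,T)$, where $U:\rho\alpha\to\rho$ is unitary and
$T:\rho\alpha\to\rho$ commutes with $U$. For the second, it is a triple
$(\rho,U,Z)$, where $Z:\rho\to\rho$ commutes with $U$. The substitution $T=UZ$
matches these two classes. So the two crossed products are completely
isometrically isomorphic by a map which fixes $\A$ and $\fu$ and sends $\ft$ to
$\fu z$. Extend this map to the C*-envelopes, and restrict it to $\cenv(\scp)$.
\end{proof}

\section{Endomorphisms of the C*-envelope}\label{S:endo}

In this section, $\alpha$ extends to a $*$-endomorphism of $\fC$. We first show
that good properties of $\A$ do not by themselves give \eqref{E:formula}.

\begin{eg}\label{Eg:fail}
Let $\E=\spn\{E_{11},E_{22},E_{33},E_{21},E_{31}\}\subset\T_3$. Let $\A$ consist
of the convergent sequences $x=(x_0,x_1,\dots)$ in $\T_3$ with $x_0\in\E$. Then
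$\fC$ is the algebra of all convergent sequences in $M_3$, since $\A$ generates
this algebra and meets each of its non-zero ideals. The map
\[ \alpha(x_0,x_1,x_2,\dots)=(x_0,x_0,x_1,x_2,\dots) \]
is a faithful unital $*$-endomorphism of $\fC$ which leaves $\A$ invariant.

The algebras $\E$ and $\T_3$ are the tensor algebras of the graphs
$2\leftarrow1\to3$ and $1\to2\to3$. So $\A=\E\oplus(c\otimes\T_3)$ is a tensor
algebra, and it has the Ando property \cite[Theorem~7.12]{DK}. It is generated
by $\A\cap\A^*$ and by partial isometries $v$ such that $v^*v$ and $vv^*$ lie in
$\A\cap\A^*$. If $\sigma$ dilates a $*$-representation $\pi$ of $\fC$, then
$H_\pi$ reduces $\sigma(\A\cap\A^*)$, and
$\|\sigma(v)h\|\le\|\sigma(v^*v)h\|=\|\pi(v)h\|$ for $h\in H_\pi$. The same holds
for $\sigma(v)^*$, so $\A$ is hyperrigid. An operator commuting with $\pi(v)$,
$\pi(v^*v)$ and $\pi(vv^*)$ commutes with $\pi(v)^*$. So $\pi(\A)'=\pi(\fC)'$,
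which is the Fuglede property.

Let $e_{ij}$ and $f_{ij}$ be the matrix units in coordinates $0$ and $1$, so
that $\alpha(e_{ij})=e_{ij}+f_{ij}$. Consider
\[ p=\begin{bmatrix}e_{21}&\ft f_{22}\\e_{31}&-\ft f_{32}\end{bmatrix}. \]
In $\cO(\fC,\alpha)$ we have
$e_{12}\fv f_{22}-e_{13}\fv f_{32}=\fv(f_{12}-f_{12})=0$. So there
$p^*p=2e_{11}\oplus2f_{22}$, and $\|p\|_\orb=\sqrt2$.

Let $\delta_1,\delta_2,\delta_3$ be the standard basis of $\bC^3$. Define
\[
 \rho_0(x)=x_1|_{\spn\{\delta_2,\delta_3\}},\qquad\rho_1(x)=x_0,\qquad
 T\delta_2=\delta_2,\qquad T\delta_3=-\delta_3 .
\]
As $\delta_2$ and $\delta_3$ are eigenvectors for $\E$, the map $T$ is an
isometry $\rho_0\alpha\to\rho_1$. For the resulting chain, $p(\bc)$ takes the
vector $(\delta_1,\delta_2)\in H_{\rho_1}\oplus H_{\rho_0}$ to
$(2\delta_2,2\delta_3)\in H_{\rho_1}\oplus H_{\rho_1}$. Hence
\[ \|p\|\ge\|p\|_\is\ge2>\sqrt2=\|p\|_\orb . \]
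So neither $\scp$ nor $\A\times_\alpha^\is\bZ_+$ is a subalgebra of
$\fC\times_\alpha\bZ_+$.
\end{eg}

\begin{rem}
This shows that the imbedding of the isometric semicrossed product recorded in
\cite[Theorem~11.5]{DK} does not hold for all endomorphisms. It is correct for
automorphisms, which is the case proved in \cite[Theorem~2.6]{KK} and used in
\cite[Theorem~12.3]{DK}. The case of endomorphisms is raised in
\cite[Remark~2.7]{KK}. The last sentence of Theorem~\ref{T:orbit} says exactly
when the imbedding holds.
\end{rem}

There is an intrinsic explanation for this example. Let $\fC\otimes_\alpha\A$ be
the module Haagerup tensor product, namely the quotient of $\fC\otimes_h\A$ by
the closed span of the elements
\[ xa\otimes b-x\otimes\alpha(a)b,\qquad x\in\fC,\quad a,b\in\A . \]
Multiplication defines a complete contraction
\[ m_\alpha:\fC\otimes_\alpha\A\to\fC,\qquad m_\alpha(x\otimes b)=\alpha(x)b . \]

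\begin{thm}\label{T:haagerup}
Suppose that $\A$ is hyperrigid and has ICLT, and that $\alpha$ extends to a
$*$-endomorphism of $\fC$. Then \eqref{E:formula} holds if and only if
$m_\alpha$ is a complete isometry.
\end{thm}

We need a consequence of ICLT which does not use hyperrigidity.

\begin{lem}\label{L:hereditary}
Suppose that $\A$ has ICLT. Then the compression of an extremal extension to a
coinvariant subspace is an extremal extension. Dually, the restriction of an
extremal coextension to an invariant subspace is an extremal coextension.
\end{lem}

\begin{proof}
Let $Q:\tau\to\rho$ be a coisometry with $\tau$ an extremal extension, and let
$J:\rho\to\sigma$ be an isometry. We must show that $J^*$ is an intertwiner.
Factor $JQ=Q'J'$ through $\kappa$. Since $Q'(J'Q^*)=J$ is an isometry, the range
of $J'Q^*$ lies in the initial space of $Q'$. Thus $J'Q^*=Q'^*J$, and so
$J^*Q'=QJ'^*$. The right side is an intertwiner because $\tau$ is an extremal
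extension. Therefore
\[ J^*\sigma(a)Q'=J^*Q'\kappa(a)=\rho(a)J^*Q' . \]
As $Q'$ is surjective, $J^*$ is an intertwiner. For the dual statement, apply
this to $\A^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:haagerup}]
We use the representation theorems for linear and bilinear complete contractions
\cite[Chapters~8 and~17]{Paul}. A complete contraction from a subspace of $\fC$
into Hilbert space operators has the form $Y\omega(\cdot)W$, and one defined on
$\fC\otimes_h\A$ has the form $x\otimes b\mapsto Y\pi(x)X\omega(b)W$. Here $\pi$
and $\omega$ are $*$-representations of $\fC$, and $X$, $Y$, $W$ are contractions.

If $\pi$ is a $*$-representation of $\fC$ and $T:\rho\alpha\to\pi$, then
\[ \Gamma_T(x\otimes b)=\pi(x)T\rho(b) \]
is a complete contraction on $\fC\otimes_\alpha\A$. One of these maps is a
complete isometry. To see this, write a complete isometry of
$\fC\otimes_\alpha\A$ into some $\B(K)$ in the form above. Restrict $\pi$ to the
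reducing subspace generated by $Y^*K$, restrict $\omega|_\A$ to the invariant
subspace generated by $WK$, and compress $X$ accordingly. This does not change
the map, and the module relations say that the compression of $X$ is an
intertwiner. Hence $m_\alpha$ is a complete isometry if and only if
\begin{equation}\label{E:gamma}
 \|\Gamma_T(u)\|\le\|m_\alpha(u)\|
\end{equation}
for all such $T$ and all matrices $u$ over $\fC\otimes_\alpha\A$.

Suppose that \eqref{E:formula} holds, and let $T:\rho\alpha\to\pi$. By
Theorem~\ref{T:orbit}, we may apply Lemma~\ref{L:onestep} with the orbit
representation of a faithful $*$-representation of $\fC$. We obtain a
$*$-representation $\tilde\pi$ of $\fC$ and an isometry $V$ such that
$\tilde\pi(x)V=V\tilde\pi(\alpha(x))$ for all $x\in\fC$, and
$T\rho(b)=P_{H_\pi}V\tilde\pi(b)|_{H_\rho}$ for $b\in\A$. By hyperrigidity,
$H_\pi$ reduces $\tilde\pi$, and the restriction is $\pi$. So
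\[ \pi(x)T\rho(b)=P_{H_\pi}V\tilde\pi(\alpha(x)b)|_{H_\rho}, \]
which gives \eqref{E:gamma}.

Conversely, assume \eqref{E:gamma}. Let $T:\rho\alpha\to\tau$ with $\tau$ an
extremal extension. By Theorem~\ref{T:orbit}, it is enough to show that $T$ is
completable.

First we replace $\tau$ by a $*$-representation. Let $\theta$ be a maximal
dilation of $\rho$, and let $\sigma$ be its restriction to the invariant subspace
generated by $H_\rho$. The projection $R:\sigma\to\rho$ is a coisometric
intertwiner. By hyperrigidity, $\theta\alpha$ is maximal. So $\sigma\alpha$ is an
extremal coextension by Lemma~\ref{L:hereditary}. Factor $TR=QJ$, and replace
the middle representation by a maximal dilation $\pi$. By
Lemma~\ref{L:extremal}, we still have intertwiners
\[ J:\sigma\alpha\to\pi\qand Q:\pi\to\tau\quad\text{with}\quad QJ=TR. \]

By \eqref{E:gamma} for $J$, there are a $*$-representation $\omega$ of $\fC$ and
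contractions $Y$ and $W$ such that
\[ \pi(x)J\sigma(b)=Y\omega(\alpha(x)b)W\qforal x\in\fC,\ b\in\A . \]
The closed span of the ranges of the operators $\omega(\alpha(x)b)W$ reduces
$\omega\alpha$, and on this subspace $Y$ intertwines $\omega\alpha$ with $\pi$.
Redefining $Y$ to be zero on the complement, we may assume that
$Y:\omega\alpha\to\pi$. Then $Z=QY:\omega\alpha\to\tau$ satisfies
\begin{equation}\label{E:Z}
 Z\omega(b)WR^*=TR\sigma(b)R^*=T\rho(b)\qforal b\in\A .
\end{equation}

Let $N=\{\zeta:Z\omega(\A)\zeta=0\}$. This is an invariant subspace for
$\omega(\A)$ contained in $\ker Z$. Let $\tau_0$ be the compression of
$\omega|_\A$ to $N^\perp$. Then $S_0=Z|_{N^\perp}$ is an intertwiner
$\tau_0\alpha\to\tau$. By \eqref{E:Z}, the range of
$\omega(a)WR^*-WR^*\rho(a)$ lies in $N$ for each $a\in\A$. So
$X=P_{N^\perp}WR^*$ is an intertwiner $\rho\to\tau_0$, and $S_0X=T$.

Finally, we factor both $X$ and $S_0$. Write $X=Q_1J_1$ with an isometry
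$J_1:\rho\to\rho'$ and a coisometry $Q_1:\rho'\to\tau_0$. The representation
$\omega\alpha$ is maximal, so $\tau_0\alpha$ is an extremal extension by
Lemma~\ref{L:hereditary}. Hence the middle representation in a factorization of
$S_0$ splits as $\tau_0\alpha\oplus\mu$, and we get a coisometry
$\begin{bmatrix}S_0&D\end{bmatrix}:\tau_0\alpha\oplus\mu\to\tau$. Then
\[ \begin{bmatrix}S_0Q_1&D\end{bmatrix}:\rho'\alpha\oplus\mu\to\tau \]
is a coisometry, and $S_0Q_1J_1=T$. So $T$ is completable.
\end{proof}

In Example~\ref{Eg:fail}, the map $m_\alpha$ is not even injective. The element
$u=e_{32}\otimes f_{22}-e_{33}\otimes f_{32}$ lies in its kernel, while
$\Gamma_T(u)\delta_2=2\delta_3$.

\section{Adjoints of Semi-Dirichlet Algebras}\label{S:cosD}

We now assume that $\A^*$ is semi-Dirichlet, meaning that
\[ \A\A^*\subset\ol{\A+\A^*}\quad\text{in }\fC . \]
This includes Dirichlet algebras and the adjoints of all tensor algebras
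\cite[Section~4]{DK}. Every representation $\rho$ extends uniquely to a
completely positive map $\tilde\rho$ on $\ol{\A+\A^*}$. The next lemma is
essentially the adjoint form of part of \cite[Theorem~4.6]{DK}.

\begin{lem}\label{L:cosD}
A representation $\tau$ is an extremal extension if and only if
$\tilde\tau(ab^*)=\tau(a)\tau(b)^*$ for all $a,b\in\A$.
\end{lem}

\begin{proof}
If $\pi$ is a maximal dilation of $\tau$, then $\tilde\tau$ is the compression
of $\pi$. When $\tau$ is an extremal extension, $H_\tau$ is coinvariant for
$\pi(\A)$ by Lemma~\ref{L:extremal}, and the identity follows.

Conversely, assume the identity. Let $\sigma$ be an extension of $\tau$, and let
$\pi$ be a maximal dilation of $\sigma$. For $h\in H_\tau$,
\[
 \|\sigma(a)^*h\|^2\le\|\pi(a)^*h\|^2=\langle\tilde\tau(aa^*)h,h\rangle
 =\|\tau(a)^*h\|^2 .
\]
So $\sigma(a)^*h\in H_\tau$, and $H_\tau$ reduces $\sigma$.
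\end{proof}

Let $\fT$ be the quotient of the maximal C*-cover of $\A$ by the relations in
Lemma~\ref{L:cosD}. Its $*$-representations correspond exactly to the extremal
extensions, and we identify the two. These include the maximal representations,
so $\fT$ is a C*-cover. It is the adjoint version of the maximal semi-Dirichlet
cover studied in \cite{HKR}. The inclusion $\A\A^*\subset\ol{\A+\A^*}$ holds in
$\fT$, and so $\fT=\ol{\spn}\,\A^*\A$.

If $J:\rho\to\tau$ is an isometry and $\tau$ is an extremal extension, then
\begin{equation}\label{E:compress}
 J^*\tau(a^*b)J=\rho(a)^*\rho(b)\qforal a,b\in\A .
\end{equation}
Let $\alpha$ be any endomorphism. Represent $\fT$ faithfully, and apply
\eqref{E:compress} to $\rho=\alpha$. This shows that there is a unique completely
positive map $\varphi:\fT\to\fT$ such that
\[ \varphi(a^*b)=\alpha(a)^*\alpha(b). \]
Let $\fI$ be the largest $\varphi$-invariant ideal of $\fT$ contained in
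$\ker q$, that is, the closed span of all such ideals. Let $\dot\varphi$ be the
induced map on $\fT/\fI$.

\begin{thm}\label{T:cosD}
Suppose that $\A$ has ICLT and that $\A^*$ is semi-Dirichlet. Then for every
endomorphism $\alpha$ of $\A$,
\[ \cenv(\scp)=\cO(\fT/\fI,\dot\varphi). \]
\end{thm}

\begin{proof}
By the choice of $\fI$, Lemma~\ref{L:envelope} applies to
$(\fT/\fI,\dot\varphi)$. So it suffices to show, for every chain $\bc$, that
$\|p(\bc)\|$ is at most the norm of $p$ in $\cO(\fT/\fI,\dot\varphi)$.

We make two observations about an intertwiner $X:\rho\to\tau$, where $\tau$ is
an extremal extension. First, $X$ factors as $QJ$ through an extremal extension
$\kappa$. This follows from Theorem~\ref{T:ICLT} and Lemma~\ref{L:extremal}.

Second, for every isometry $J':\rho\to\rho'$ there is $X':\rho'\to\tau$ with
$X'J'=X$. To prove this, we may enlarge $\rho'$ and assume that it is an extremal
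extension. By \eqref{E:compress}, $J'^*\rho'(x)J'=J^*\kappa(x)J$ for all
$x\in\fT$. Hence
\[ W\rho'(x)J'h=\kappa(x)Jh \]
defines an isometry on the reducing subspace generated by $J'H_\rho$. Extended by
zero, it is an intertwiner $W:\rho'\to\kappa$. Take $X'=QW$.

Now let $\bc=(\rho_k,T_k)$ be a chain of length $n$. Choose isometries
$J_k:\rho_k\to\tau_k$ with each $\tau_k$ an extremal extension. The second
observation provides $S_k:\tau_k\alpha\to\tau_{k+1}$ with $S_kJ_k=J_{k+1}T_k$.
For $k\ge n$, let $\tau_{k+1}$ act on the zero space and put $S_k=0$.

We construct, for all $k\ge0$, $*$-representations $\sigma_k$ of $\fT$ which
vanish on $\fI$, coisometries $Q_k:\sigma_k\to\tau_k$ and isometries
$V_k:\sigma_k\alpha\to\sigma_{k+1}$ such that $Q_{k+1}V_k=S_kQ_k$. Start with a
maximal dilation $\sigma_0$ of $\tau_0$, using Lemma~\ref{L:extremal} to get
$Q_0$. Given $\sigma_k$ and $Q_k$, factor $S_kQ_k=QJ$ through an extremal
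extension $\kappa$. By \eqref{E:compress},
\[ J^*\kappa(x)J=\sigma_k(\varphi(x))\qforal x\in\fT . \]
Write $\kappa=\kappa'\oplus\kappa''$, where $\kappa'$ acts on the reducing
subspace generated by the range of $J$. For $x\in\fI$ and $y,y'\in\fT$, we have
$J^*\kappa(yxy')J=0$, since $\varphi(\fI)\subset\fI$. Thus $\kappa'$ vanishes on
$\fI$. The summand $\kappa''$ is an extremal extension, so there are a maximal
representation $\pi$ and a coisometry $R:\pi\to\kappa''$. Put
\[ \sigma_{k+1}=\kappa'\oplus\pi,\qquad V_k=J,\qquad Q_{k+1}=Q(I\oplus R). \]
This completes the construction.

Let $\sigma=\bigoplus_k\sigma_k$, and let $V$ be the shift with weights $V_k$.
Then $(\sigma,V)$ satisfies \eqref{E:transfer} for $(\fT/\fI,\dot\varphi)$. Two
applications of Lemma~\ref{L:chains}(2) show that $\|p(\bc)\|$ is at most the
norm of a finite corner of $p(\sigma,V)$. By the theorem of Katsoulis and Kribs,
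this is at most the norm of $p$ in $\cO(\fT/\fI,\dot\varphi)$.
\end{proof}

\begin{cor}\label{C:cosD}
Suppose that $\A$ has ICLT and that $\A^*$ is semi-Dirichlet; for instance, let
$\A$ be the adjoint of a unital tensor algebra. Then \eqref{E:formula} holds for
every endomorphism $\alpha$ which extends to a $*$-endomorphism of $\cenv(\A)$.
\end{cor}

\begin{proof}
The maps $q\varphi$ and $\alpha q$ agree on $\A^*\A$, and hence on $\fT$. So
$\ker q$ is $\varphi$-invariant, and $(\fT/\fI,\dot\varphi)=(\fC,\alpha)$.
\end{proof}

The corollary requires neither the Fuglede property nor uniqueness of maximal
dilations, and $\alpha$ need not be faithful. In particular, the endomorphism of
Example~\ref{Eg:fail} satisfies \eqref{E:formula} on $\A^*$, although it does not
do so on $\A$.

\begin{rem}
Two matters are left open. We have no explicit description of $\cenv(\scp)$ for a
general endomorphism when the conditions of Theorem~\ref{T:orbit} fail and
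Theorem~\ref{T:cosD} does not apply. We also do not know whether ICLT and the
Ando property differ among hyperrigid algebras.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Arv} W. Arveson,
\textit{Subalgebras of C*-algebras},
Acta Math. \textbf{123} (1969), 141--224.

\bibitem{Bil} B. Bilich,
\textit{Maximality of correspondence representations},
arXiv:2407.04278.

\bibitem{BD} B. Bilich and A. Dor-On,
\textit{Arveson's hyperrigidity conjecture is false},
arXiv:2404.05018.

\bibitem{DFK} K.R. Davidson, A.H. Fuller and E.T.A. Kakariadis,
\textit{Semicrossed products of operator algebras by semigroups},
Mem. Amer. Math. Soc. \textbf{247} (2017).

\bibitem{DFKsurvey} K.R. Davidson, A.H. Fuller and E.T.A. Kakariadis,
\textit{Semicrossed products of operator algebras: a survey},
arXiv:1404.1907.

\bibitem{DKnc} K.R. Davidson and E.G. Katsoulis,
\textit{Dilating covariant representations of the non-commutative disc algebras},
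J. Funct. Anal. \textbf{259} (2010), 817--831.

\bibitem{DK} K.R. Davidson and E.G. Katsoulis,
\textit{Dilation theory, commutant lifting and semicrossed products},
Doc. Math. \textbf{16} (2011), 781--868; numbering as in arXiv:1109.0231.

\bibitem{DKdisk} K.R. Davidson and E.G. Katsoulis,
\textit{Semicrossed products of the disk algebra},
Proc. Amer. Math. Soc. \textbf{140} (2012), 3479--3484.

\bibitem{DM} M. Dritschel and S. McCullough,
\textit{Boundary representations for families of representations of operator
algebras and spaces},
J. Operator Theory \textbf{53} (2005), 159--167.

\bibitem{GS} S. Ghosh and H. Sau,
\textit{Dynamic Nevanlinna--Pick theory, covariance dilations, and
non-commutative varieties},
arXiv:2608.23359.

\bibitem{HKR} A. Humeniuk, E.G. Katsoulis and C. Ramsey,
\textit{Crossed products and C*-covers of semi-Dirichlet operator algebras},
arXiv:2309.16130.

\bibitem{KK} E.T.A. Kakariadis and E.G. Katsoulis,
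\textit{Semicrossed products of operator algebras and their C*-envelopes},
J. Funct. Anal. \textbf{262} (2012), 3108--3124; numbering as in arXiv:1008.2374.

\bibitem{KKr} E.G. Katsoulis and D.W. Kribs,
\textit{Tensor algebras of C*-correspondences and their C*-envelopes},
J. Funct. Anal. \textbf{234} (2006), 226--233.

\bibitem{KR} E.G. Katsoulis and C. Ramsey,
\textit{Crossed products of operator algebras},
Mem. Amer. Math. Soc. \textbf{258} (2019).

\bibitem{Kat} T. Katsura,
\textit{On C*-algebras associated with C*-correspondences},
J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Kw} B.K. Kwa\'sniewski,
\textit{Exel's crossed product and crossed products by completely positive maps},
arXiv:1404.4929.

\bibitem{MShilbert} P.S. Muhly and B. Solel,
\textit{Hilbert modules over operator algebras},
Mem. Amer. Math. Soc. \textbf{117} (1995).

\bibitem{MStensor} P.S. Muhly and B. Solel,
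\textit{Tensor algebras over C*-correspondences: representations, dilations, and
C*-envelopes},
J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{Par1} S. Parrott,
\textit{Unitary dilations for commuting contractions},
Pacific J. Math. \textbf{34} (1970), 481--490.

\bibitem{Par2} S. Parrott,
\textit{On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem},
J. Funct. Anal. \textbf{30} (1978), 311--328.

\bibitem{Paul} V.I. Paulsen,
\textit{Completely bounded maps and operator algebras},
Cambridge University Press, 2002.

\bibitem{PP} V.I. Paulsen and S.C. Power,
\textit{Tensor products of non-self-adjoint operator algebras},
Rocky Mountain J. Math. \textbf{20} (1990), 331--350.

\bibitem{Pet} J. Peters,
\textit{Semi-crossed products of C*-algebras},
J. Funct. Anal. \textbf{59} (1984), 498--534.

\bibitem{Sar} D. Sarason,
\textit{On spectral sets having connected complement},
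Acta Sci. Math. (Szeged) \textbf{26} (1965), 289--299.

\end{thebibliography}

\end{document}
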